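\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\res}{res}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor*}{Corollary}

\title{A short proof of the weighted Korenblum--Roberts theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the sum of a standard weighted area measure on the unit disk and a measure $w\,dm$ on the unit circle. Malman computed the Thomson decomposition of $\Po^t(\mu)$. When this space is analytic, he proved that a singular inner function is cyclic in it exactly when its measure vanishes on every Beurling--Carleson set over which $\log w$ is integrable. We give short, self-contained proofs of both theorems, for all weights and all $0<t<\infty$. To prove cyclicity, we take a maximal function under a family of interval constraints and observe that the intervals on which equality holds cut out a Beurling--Carleson set of the required kind. The converse, and Khrushchev's uniqueness theorem for these spaces, follow from one application of the maximum principle. No linear programming, premeasures, Roberts decompositions or conformal maps are needed.
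\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and write $|E|=m(E)$. We fix $t\in(0,\infty)$, $\alpha>-1$ and a non-negative Borel function $w\in L^1(m)$, and consider the measure
\begin{equation}\label{E:mu}
d\mu=dA_\alpha+w\,dm,\qquad dA_\alpha(z)=(1-|z|)^\alpha\,dA(z),
\end{equation}
where $dA$ is area measure on the unit disk $\D$. The closure of the analytic polynomials in $L^t(\mu)$ is denoted by $\Po^t(\mu)$. Its elements are analytic in $\D$. We call the space \emph{irreducible}, or a \emph{space of analytic functions}, if each element is determined by its restriction to $\D$.

For $g\in\Po^t(\mu)$, let $[g]$ be the closure of the polynomial multiples of $g$. The function $g$ is \emph{cyclic} if $[g]=\Po^t(\mu)$, or equivalently if $1\in[g]$. Given a finite non-negative Borel measure $\nu$ on $\T$, put
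\[
S_\nu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big),\qquad z\in\D.
\]
This function is bounded by $1$, and it is inner when $\nu$ is singular. In the Bergman spaces, which correspond to $w=0$, the cyclic singular inner functions were found by Korenblum \cite{K77,K81} and Roberts \cite{R}. Malman \cite{M} solved the problem for arbitrary $w$. Our purpose is to give a simpler proof of his results.

\subsection{Associated sets}

Throughout,
\[
h(x)=x\log(e/x),\qquad R=\log^+(1/w).
\]
With $h(0)=0$, the function $h$ is continuous, increasing and concave on $[0,1]$. The function $R$ equals $+\infty$ where $w=0$. A closed set $E\subset\T$ with complementary arcs $\{\ell\}$ is \emph{associated} to $w$ if
\begin{equation}\label{E:assoc}
\sum_\ell h(|\ell|)<\infty\qquad\text{and}\qquad\int_E R\,dm<\infty.
\end{equation}
The first condition defines the Beurling--Carleson sets, which here may have positive measure. The second says that $\int_E\log w\,dm>-\infty$.

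Finite unions of associated sets are associated (see Section~\ref{S:domain}). Take an increasing sequence of associated sets whose Lebesgue measures tend to the supremum over all associated sets, and call its union $\core(w)$. Every associated set is then contained in $\core(w)$ up to a null set. Put $\res(w)=\{w>0\}\setminus\core(w)$ and
\[
w_c=w1_{\core(w)},\qquad w_r=w1_{\res(w)}.
\]

\subsection{Main results}

The following statements are due to Malman \cite{M}. Our contribution is their proof.

\begin{mainthm}\label{T:A}
For $\mu$ as in \eqref{E:mu},
\[
\Po^t(\mu)=\Po^t(dA_\alpha+w_c\,dm)\oplus L^t(w_r\,dm),
\]
and the first summand is irreducible.
\end{mainthm}

Here the summands are regarded as subspaces of $L^t(\mu)$ through extension by zero. The central result is the next one.

\begin{mainthm}\label{T:B}
Suppose that $\Po^t(\mu)$ is irreducible. A singular inner function $S_\nu$ is cyclic in $\Po^t(\mu)$ if and only if $\nu(E)=0$ for every associated set $E$.
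\end{mainthm}

We will also see that the irreducibility assumption can be dropped. To state a consequence, choose increasing associated sets $E_n$ such that $\nu(E_n)$ tends to the supremum of $\nu$ over all associated sets. Let $\nu_p$ be the restriction of $\nu$ to $\bigcup_nE_n$. Then $\nu-\nu_p$ vanishes on every associated set.

\begin{cor*}
Let $u=BS_\nu U\in H^\infty$, where $B$ is a Blaschke product, $S_\nu$ is singular inner and $U$ is outer. Then $[u]=[BS_{\nu_p}]$, and $g/(BS_{\nu_p})\in H^\infty$ for all $g\in[u]\cap H^\infty$.
\end{cor*}

In \cite{M} these results are applied to smooth approximation in de Branges--Rovnyak spaces. We have nothing to add to that deduction.

\subsection{Earlier proofs and sources of the ideas}

\subsubsection{Sufficiency in Theorem~\ref{T:B}}
We keep the general plan of \cite{K77} and \cite{M}: compensate $\nu$ by an absolutely continuous measure, up to a one-sided error of order $\eps h(|I|)$ on arcs $I$, then exponentiate and take a weak limit. In \cite{M} this is carried out with a duality theorem of Bergqvist and Malman \cite{BM}, a version of Korenblum's linear program, a selection principle for premeasures, an inductive absorption argument and a compactness theorem for Beurling--Carleson sets. Theorem~\ref{T:A} requires a separate construction there. For $w=0$, the simplest proof we know is that of Bergqvist, Limani and Malman \cite{BLM}. It removes the corona theorem from the argument of Roberts, but keeps his decomposition of $\nu$ along a lacunary sequence of scales.

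All of these tools are replaced here by Lemma~\ref{L:balance}. Its closest relative is the dyadic construction in \cite[Section 2]{BM}, from which we take the idea of distributing mass below the roof $R$. The bottlenecks of that construction, like the heavy arcs in \cite{R}, are forerunners of our tight intervals. We make two changes. The measure $\nu$ is built into the constraints, and we use a pointwise maximal solution for all intervals at once, so that no discretization has to be removed afterwards. The merging of tight intervals is the usual uncrossing argument for submodular functions, as in \cite{E}.

\subsubsection{Necessity and irreducibility}
The irreducibility in Theorem~\ref{T:A} is in essence due to Khrushchev \cite{Kh}. Its proof in \cite{M} uses his harmonic measure estimate and the Khinchin--Ostrowski theorem. Necessity in Theorem~\ref{T:B} is proved there by the method of Berman, Brown and Cohn \cite{BBC}, using Kellogg's theorem and a result on inner factors of compositions. For $t=2$, Limani and Malman \cite{LM} obtained both facts from a construction of smooth Cauchy transforms.

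We deduce both from Lemma~\ref{L:major}. From \cite{BBC} and \cite{M} we borrow the use of a subdomain with quadratic contact with $\T$, and of the logarithm of the distance to $E$. Since we apply only the maximum principle, we need neither a conformal map nor any regularity of the subdomain.

\subsection{Outline and conventions}

Sections~\ref{S:mass} and~\ref{S:major} contain the two main lemmas. Theorem~\ref{T:A} is derived from them in Section~\ref{S:thomson}, and Theorem~\ref{T:B} is derived independently in Section~\ref{S:cyclic}.

We write $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$, and $P[\sigma]$ for the Poisson integral of a measure or function $\sigma$. Two standard facts are used repeatedly. First, if $g$ is analytic in $\D$, the sub-mean value inequality on the disk with center $z$ and radius $(1-|z|)/2$ gives
\begin{equation}\label{E:growth}
|g(z)|^t\le \frac{C_\alpha}{(1-|z|)^{2+\alpha}}\int_\D|g|^t\,dA_\alpha .
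\end{equation}
Thus convergence in $\Po^t(\mu)$ implies locally uniform convergence in $\D$. Second, a function $u\in H^\infty$, extended to $\T$ by its radial limits, is the bounded $\mu$-a.e.\ limit of its Fej\'er means. Hence $u\in\Po^t(\mu)$, and $ug\in[g]$ for all $g\in\Po^t(\mu)$.

\section{A mass distribution problem}\label{S:mass}

In this section $\nu$ is a finite non-negative Borel measure on $\T$ which need not be singular.

\subsection{Maximal solutions and tight intervals}

\begin{lem}[\textbf{Balancing Lemma}]\label{L:balance}
Suppose that $\nu$ vanishes on all associated sets, and let $\eps>0$. There is $f\in L^1(m)$ with $0\le f\le\eps R$ such that $\int_\T f\,dm\ge\nu(\T)$ and
\begin{equation}\label{E:arcs}
\int_I f\,dm\le\nu(I)+2\eps h(|I|)
\end{equation}
for every arc $I$, including $I=\T$.
\end{lem}

\begin{proof}
Points are associated sets, so $\nu$ has no atoms. Cut the circle at $1$ and identify it with $[0,1]$. For $f\in L^1(m)$ and an interval $I\subset[0,1]$, define the \emph{slack}
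\[
s_f(I)=\nu(I)+\eps h(|I|)-\int_If\,dm .
\]
It is a continuous function of the endpoints of $I$. Call $f$ \emph{admissible} if $0\le f\le\eps R$ and $s_f(I)\ge0$ for all $I$. An arc of $\T$ consists of at most two intervals, so admissible functions satisfy \eqref{E:arcs}. Their integrals are at most $\nu(\T)+\eps$.

Put $f_0=0$. Among the admissible majorants of $f_{n-1}$, choose $f_n$ with integral within $1/n$ of the supremum. By monotone convergence, $f=\lim_nf_n$ is admissible. It is also \emph{maximal}: an admissible $g\ge f$ satisfies $\int g\,dm\le\int f\,dm+1/n$ for all $n$, so $g=f$ a.e. We will show that $\int f\,dm\ge\nu(\T)$.

Write $s=s_f$. Call a non-empty open interval $I\subset(0,1)$ \emph{tight} if $s(I)=0$. Let $V$ be the union of all tight intervals, and let $E=[0,1]\setminus V$.

\smallskip
\emph{Claim 1: every component $\ell$ of $V$ is tight.}
If two tight intervals $I$ and $J$ meet, the concavity of $h$ gives
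\[
s(I\cup J)+s(I\cap J)\le s(I)+s(J)=0,
\]
so $I\cup J$ is tight. A compact subinterval of $\ell$ is covered by finitely many tight intervals. Merging those that meet, we find that it lies in a single tight interval, which is necessarily contained in $\ell$. By continuity, $s(\ell)=0$.

\smallskip
\emph{Claim 2: $f=\eps R$ a.e.\ on $E$.}
For $0<x<1$, let
\[
\delta(x)=\inf_{I\ni x}\frac{s(I)}{|I|},
\]
the infimum being over open intervals. The function $\delta$ is non-negative and upper semicontinuous, and $\int_I\delta\,dm\le s(I)$ for every $I$. Therefore $\min(f+\delta,\eps R)$ is admissible. By maximality, $f=\eps R$ a.e.\ on $\{\delta>0\}$.

Now let $x$ be a Lebesgue point of $f$ with $\delta(x)=0$, and take $I_n\ni x$ with $s(I_n)/|I_n|\to0$. When an interval $I\ni x$ shrinks to $x$,
\[
\frac{s(I)}{|I|}\ge\eps\frac{h(|I|)}{|I|}-\frac1{|I|}\int_If\,dm\longrightarrow\infty .
\]
So the lengths $|I_n|$ are bounded away from zero, and a subsequence of $(I_n)$ converges to a tight interval whose closure contains $x$. Hence $x$ lies in $V$ or is one of the countably many endpoints of its components. Thus $\delta>0$ a.e.\ on $E$, which proves the claim.

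\smallskip
Together, the claims give
\[
\int_\T f\,dm=\nu(V)+\eps\sum_\ell h(|\ell|)+\eps\int_ER\,dm,
\]
where $\ell$ runs over the components of $V$. The left side is finite. So $E$, viewed as a closed subset of $\T$, satisfies \eqref{E:assoc}. Consequently $\nu(E)=0$, and $\int_\T f\,dm\ge\nu(V)=\nu(\T)$.
\end{proof}

\subsection{From arcs to the disk}

The next estimate is classical.

\begin{lem}\label{L:poisson}
If a real measure $\sigma$ satisfies $\sigma(I)\le h(|I|)$ for all arcs $I$, including $\T$, then
\[
P[\sigma](z)\le\log\frac{2e}{1-|z|},\qquad z\in\D.
\]
\end{lem}

\begin{proof}
Let $M=2/(1-|z|)$, so that $P_z\le M$. Each set $I_y=\{P_z>y\}$ is an arc or is empty, and $\int_0^M|I_y|\,dy=1$. By Fubini's theorem and Jensen's inequality,
\[
P[\sigma](z)=\int_0^M\sigma(I_y)\,dy\le\int_0^Mh(|I_y|)\,dy\le Mh(1/M)=\log(eM).\qedhere
\]
\end{proof}

\begin{prop}[\textbf{Approximation of the constant}]\label{P:approx}
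If $\nu$ vanishes on all associated sets, there is $F\in[S_\nu]$ such that $F=1$ in $\D$ and $|F|\le|S_\nu|$ a.e.\ on $\{w>0\}$.
\end{prop}

\begin{proof}
Given $\eps>0$, take $f$ from Lemma~\ref{L:balance}. Put $f_\eps=\min(f,K)$, with the constant $K$ so large that $\int_\T f_\eps\,dm\ge\nu(\T)-\eps$. The function
\[
F_\eps(z)=S_\nu(z)\exp\Big(\int_\T\frac{\zeta+z}{\zeta-z}f_\eps(\zeta)\,dm(\zeta)\Big)
\]
belongs to $S_\nu H^\infty\subset[S_\nu]$. Using Lemma~\ref{L:poisson} for the measure $(f_\eps\,dm-d\nu)/(2\eps)$, we have
\begin{equation}\label{E:three}
\begin{gathered}
F_\eps(0)\ge e^{-\eps},\qquad
|F_\eps(z)|\le\Big(\frac{2e}{1-|z|}\Big)^{2\eps}\quad(z\in\D),\\
|F_\eps|\le|S_\nu|e^{\eps R}\quad\text{a.e.\ on }\T.
\end{gathered}
\end{equation}

Let $\tau=\max(t,2)$. If $\eps\tau\le\min(1,(1+\alpha)/4)$, these bounds give $|F_\eps|^\tau w\le\max(1,w)$ on $\T$, and
\[
|F_\eps(z)|^\tau(1-|z|)^\alpha\le C(1-|z|)^{(\alpha-1)/2},\qquad z\in\D,
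\]
with $C$ independent of $\eps$. Since $(\alpha-1)/2>-1$, these $F_\eps$ form a bounded set in the reflexive space $L^\tau(\mu)$. By weak compactness and Mazur's lemma, there are convex combinations $\widetilde F_n$ of $\{F_\eps:\eps\le1/n\}$ which converge in $L^\tau(\mu)$ to some $F$. They converge in $L^t(\mu)$ too, so $F\in[S_\nu]$.

Each $\widetilde F_n$ satisfies \eqref{E:three} with $\eps=1/n$. Passing to the limit along a subsequence converging $\mu$-a.e., we obtain $|F|\le|S_\nu|$ a.e.\ on $\{w>0\}$, where $R$ is finite. We also obtain $F(0)\ge1$ and $|F|\le1$ in $\D$. By the maximum principle, $F=1$ in $\D$.
\end{proof}

\section{A harmonic majorant near an associated set}\label{S:major}

\subsection{A union of horodisks}\label{S:domain}

For a non-empty closed set $E\subset\T$, define
\[
q_E(\zeta)=\log\frac4{\dist(\zeta,E)}\quad(\zeta\in\T\setminus E),\qquad q_E=0\ \text{on }E.
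\]
Then $q_E\ge0$, and its integral over a complementary arc $\ell$ is comparable to $h(|\ell|)$. So $E$ is a Beurling--Carleson set if and only if $q_E\in L^1(m)$. Since $q_{E\cup E'}\le q_E+q_{E'}$, finite unions of associated sets are associated.

Consider the open set
\[
\Omega_E=\{z\in\D:\dist(z,E)^2<2(1-|z|^2)\}.
\]
It contains the radius $[0,\zeta)$ for each $\zeta\in E$. If $\zeta\in\T\setminus E$, then $r\zeta\notin\Omega_E$ for all $r$ close to $1$.

Let $z\in\D\setminus\Omega_E$ and $d=\dist(z,E)$. The set $J=\{\zeta\in\T:|\zeta-z|<d\}$ is disjoint from $E$, and $P_z\le1/2$ on $\T\setminus J$. In particular, if $\nu$ is carried by $E$, then
\begin{equation}\label{E:Slower}
|S_\nu(z)|\ge e^{-\nu(\T)/2},\qquad z\in\D\setminus\Omega_E.
\end{equation}
It also follows that $\int_JP_z\,dm\ge1/2$. If moreover $z\in\partial\Omega_E$, then $d^2=2(1-|z|^2)$, so that $\dist(\zeta,E)\le2d\le4\sqrt{1-|z|}$ for $\zeta\in J$. Integrating $q_EP_z$ over $J$ gives
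\begin{equation}\label{E:qlower}
P[q_E](z)\ge\frac14\log\frac1{1-|z|},\qquad z\in\D\cap\partial\Omega_E.
\end{equation}

\subsection{The majorant}

\begin{lem}[\textbf{Majorization Lemma}]\label{L:major}
Let $E$ be a non-empty associated set. Let $\nu$ be a finite non-negative singular measure carried by $E$, possibly zero, and let $0\le G\in L^t(\mu)$. There is a non-negative $\varphi\in L^1(m)$ such that
\[
\log|p|\le P[\varphi]\quad\text{in }\Omega_E
\]
for every polynomial $p$ with $|S_\nu p|\le G$ $\mu$-a.e.
\end{lem}

\begin{proof}
Apply \eqref{E:growth} to $S_\nu p$, and then use \eqref{E:Slower} and \eqref{E:qlower}. This gives a constant $C\ge0$, independent of $p$, such that
\begin{equation}\label{E:edge}
\log|p|\le C+CP[q_E]\quad\text{on }\D\cap\partial\Omega_E.
\end{equation}
Almost everywhere on $E$ we have $w>0$ and $|S_\nu|=1$, and therefore $|p|\le G$. Set
\[
\varphi=C+Cq_E+1_E\log^+G .
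\]
This function is integrable, because $E$ is associated and $t\log^+G\le G^tw+R$.

Let $v=\max(\log|p|-P[\varphi],0)$ in $\Omega_E$, and $v=0$ in $\D\setminus\Omega_E$. This function is bounded, and by \eqref{E:edge} it is continuous in $\D$. It is subharmonic in $\Omega_E$, and the sub-mean value inequality is trivial at points where $v=0$. So $v$ is subharmonic in $\D$.

The radial limit of $v$ is zero at every point of $\T\setminus E$. By Fatou's theorem it is also zero a.e.\ on $E$, where $\log|p|\le\varphi$. Hence the means $\int_\T v(r\zeta)\,dm(\zeta)$ tend to $0$ as $r\to1$. They are non-negative and non-decreasing in $r$, so $v\equiv0$.
\end{proof}

\section{The Thomson decomposition}\label{S:thomson}

Let $\N$ be the closed subspace of $\Po^t(\mu)$ consisting of the elements that vanish in $\D$. We will show that
\begin{equation}\label{E:N}
\N=L^t(w_r\,dm).
\end{equation}

\subsection{Uniqueness on the core}

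Let $g\in\N$, and let $E$ be a non-empty associated set. Choose polynomials $p_n$ converging to $g$ so fast that
\[
G=\Big(\sum_n2^{nt}|p_{n+1}-p_n|^t\Big)^{1/t}\in L^t(\mu).
\]
Lemma~\ref{L:major} with $\nu=0$ gives $|p_{n+1}-p_n|\le2^{-n}e^{P[\varphi]}$ in $\Omega_E$ for all $n$. Since $p_n\to0$ in $\D$, summation yields $|p_n|\le2^{1-n}e^{P[\varphi]}$ in $\Omega_E$. Taking radial limits, we get $|p_n|\le2^{1-n}e^{\varphi}$ a.e.\ on $E$. Thus $g=0$ a.e.\ on $E$, and hence a.e.\ on $\core(w)$. This proves $\N\subset L^t(w_r\,dm)$.

\subsection{Splitting on the residual set}

Clearly $z\N\subset\N$. If $p_n\to g\in\N$, the polynomials $(p_n-p_n(0))/z$ tend to zero uniformly on $\{|z|\le1/2\}$, and to $\bar zg$ in $L^t(\mu)$ on $\{|z|>1/2\}$. So $\bar z\N\subset\N$ as well. Approximating by Fej\'er means, we conclude that
\begin{equation}\label{E:module}
\psi\N\subset\N,\qquad\psi\in L^\infty(m).
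\end{equation}

The measure $d\nu=1_{\res(w)}\,dm$ vanishes on all associated sets, and $|S_\nu|=1/e$ a.e.\ on $\res(w)$. With $F$ as in Proposition~\ref{P:approx}, we have $1-F\in\N$ and $|1-F|\ge1-1/e$ a.e.\ on $\res(w)$. By \eqref{E:module}, $\N$ contains every bounded measurable function vanishing off $\res(w)$. Such functions are dense in $L^t(w_r\,dm)$, and \eqref{E:N} follows.

\begin{proof}[Proof of Theorem~\ref{T:A}]
The inclusion of $\Po^t(\mu)$ in the direct sum is obvious. Conversely, by \eqref{E:N}, $\Po^t(\mu)$ contains the second summand. It therefore contains $p-p1_{\res(w)}$ for every polynomial $p$, and the closure of these functions is the first summand. Finally, an element of the first summand which vanishes in $\D$ also lies in the second by \eqref{E:N}, so it is zero.
\end{proof}

\section{Cyclic singular inner functions}\label{S:cyclic}

\subsection{Permanence of singular factors}

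We use Smirnov's maximum principle \cite[Section 2.5]{D} in the following form. If $u$ is analytic in $\D$, $\log|u|\le P[\varphi]$ for some real $\varphi\in L^1(m)$, and the radial limits of $u$ have modulus at most $K$ a.e., then $|u|\le K$ in $\D$. With it we recover \cite[Proposition 4.1]{M}.

\begin{prop}[\textbf{Permanence}]\label{P:perm}
Let $\nu$ be singular and carried by an associated set $E$. Then every $g\in[S_\nu]\cap H^\infty$ satisfies $|g/S_\nu|\le\|g\|_\infty$ in $\D$.
\end{prop}

\begin{proof}
We may assume that $E$ is non-empty. Choose polynomials $p_n$ with $S_\nu p_n\to g$ so fast that
\[
G=|g|+\Big(\sum_n|S_\nu p_n-g|^t\Big)^{1/t}\in L^t(\mu).
\]
Since $p_n\to g/S_\nu$ in $\D$, Lemma~\ref{L:major} gives $\log|g/S_\nu|\le P[\varphi]$ in $\Omega_E$. In $\D\setminus\Omega_E$ the quotient is bounded, by \eqref{E:Slower}. After adding a constant to $\varphi$, the inequality therefore holds in all of $\D$, and Smirnov's maximum principle applies.
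\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}

Suppose that $S_\nu$ is cyclic, and let $E$ be associated. Then $1\in[S_\nu]\subset[S_{\nu|E}]$. Proposition~\ref{P:perm}, evaluated at the origin, gives $e^{\nu(E)}\le1$. So $\nu(E)=0$.

Conversely, suppose that $\nu$ vanishes on all associated sets. Proposition~\ref{P:approx} provides $F\in[S_\nu]$ with $F=1$ in $\D$. By irreducibility, $F=1$ as an element of $\Po^t(\mu)$. So $S_\nu$ is cyclic. \qed

\medskip
Irreducibility was used only in the last step, and it can be avoided. In general $1-F\in\N$, and \eqref{E:module} with $\psi=\overline{S_\nu}$ shows that $\N\subset S_\nu\N\subset[S_\nu]$. So $1\in[S_\nu]$ in all cases.

\subsection{Deduction of the corollary}

This is routine, and we argue as in \cite{M}. If $u_1,u_2\in H^\infty$ and $u_2$ is cyclic, then $[u_1u_2]=[u_1]$, since $u_2p_n\to1$ implies $u_1u_2p_n\to u_1$. We have just shown that $S_{\nu-\nu_p}$ is cyclic. So is $U$: the outer functions with modulus $\min(1,n|U|)$ and positive value at $0$ lie in $UH^\infty$, and a subsequence of them tends to $1$ boundedly $\mu$-a.e. Hence $[u]=[BS_{\nu_p}]$.

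Let $g\in[u]\cap H^\infty$, and let $E_n$ be the sets defining $\nu_p$. Proposition~\ref{P:perm} gives $|g/S_{\nu|E_n}|\le\|g\|_\infty$ in $\D$, and letting $n\to\infty$ shows that $g/S_{\nu_p}\in H^\infty$. By \eqref{E:growth}, $g$ vanishes at the zeros of $B$ with at least the same multiplicities. Therefore $g/(BS_{\nu_p})\in H^\infty$. \qed

\subsection{Other gauges}

Sufficiency is also proved in \cite[Proposition 5.1]{M} for the area weights
\[
\exp\Big(-a\,\frac{h(1-|z|)}{1-|z|}\Big),\qquad a>0,
\]
where now $h$ is any continuous increasing function with $h(0)=0$ such that $h(x)/x$ is decreasing and unbounded. Associated sets are then defined by \eqref{E:assoc} with this $h$.

Section~\ref{S:mass} covers this case as well. Since $h(y)\le h(x)(1+y/x)$, the least concave majorant of $h$ lies between $h$ and $2h$, and it defines the same associated sets. Apply the proofs of Lemmas~\ref{L:balance} and~\ref{L:poisson} to this majorant. The second bound in \eqref{E:three} becomes
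\[
\log|F_\eps(z)|\le8\eps\,\frac{h(1-|z|)}{1-|z|}.
\]
Thus $|F_\eps|^\tau$ times the area weight is at most $1$ once $8\eps\tau\le a$, and the rest of the proof of Proposition~\ref{P:approx} is unchanged. Section~\ref{S:major} is specific to $h(x)=x\log(e/x)$, and we make no claim about necessity or irreducibility for other gauges.

\end{document}
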